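\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Fundamental Fourier coefficients by reduction modulo 2]{An elementary proof that Siegel cusp forms of degree 2 have non-zero fundamental Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F30, 11F33, 11F46, 11F50}

\begin{abstract}
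We give a short algebraic proof of Saha's theorem that a non-zero Siegel cusp form for $\Sp_4(\Z)$ has infinitely many non-zero Fourier coefficients of odd squarefree discriminant. We reduce an elliptic cusp form of integral weight modulo $2$ and apply the pigeonhole principle to the Hecke operators. The only arithmetic inputs are the existence of an integral basis of cusp forms, Sturm's bound and the Hecke relations.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ belong to $S_k(\Sp_4(\Z))$, the space of Siegel cusp forms of degree $2$, weight $k$ and level one, and write
$$
F(Z)=\sum_S a(F,S)e^{2\pi i\Tr(SZ)}.
$$
The sum is over the positive definite matrices
$$
S=[n,r,m]:=\begin{pmatrix}n&r/2\\ r/2&m\end{pmatrix},\qquad n,r,m\in\Z .
$$
One calls $S$ \emph{primitive} when $\gcd(n,r,m)=1$, and \emph{fundamental} when $-4\det(S)$ is a fundamental discriminant. Both conditions hold if $4\det(S)$ is odd and squarefree.

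Zagier \cite[p.~387]{zagier} proved that a non-zero $F$ has $a(F,S)\neq0$ for some primitive $S$. The corresponding statement for fundamental $S$, which is the one needed for Bessel models, is due to Saha \cite[Thm.~1]{saha}. The purpose of this note is to give a simpler proof of it.

\begin{theorem}[Saha]\label{main}
Let $F\in S_k(\Sp_4(\Z))$ be non-zero. Then there are infinitely many odd squarefree integers $D$ such that $a(F,S)\neq0$ for some $S$ with $4\det(S)=D$.
\end{theorem}

Saha passes from a Fourier--Jacobi coefficient of prime index to a cusp form of half-integral weight, and bounds from below the mean square of its coefficients over squarefree integers. This requires an asymptotic formula of Duke and Iwaniec, the Shimura correspondence, Deligne's bound and a sieve. The extensions and refinements in \cite{sahaschmidt, bd, jls, dassarkar} build on the same estimate. Gun, Kohnen and Soundararajan \cite[\S3]{gks} found a softer proof of the half-integral weight statement for the plus space of level $4$, which corresponds to index $1$. It uses Shimura lifts, functional equations of $L$-functions and Rankin--Selberg asymptotics over the primes.

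We also start from a Fourier--Jacobi coefficient, but we need none of these analytic tools. Nor does the proof use Galois representations, results on the distribution of primes, or the theory of forms of half-integral weight, and it treats all weights at once. It rests on the following result. As usual, $S_k(N,\chi)$ is the space of elliptic cusp forms of \emph{integral} weight $k$ and character $\chi$ on $\Gamma_0(N)$, identified with their $q$-expansions.

\begin{theorem}\label{key}
Let $N$ be even, let $\vartheta\in 1+2q\Z[[q]]$, and let $f=\sum_{n\ge1}a(f,n)q^n$ be a non-zero element of $\C[[q]]$ with $f\vartheta\in S_k(N,\chi)$. Suppose that every $n$ with $a(f,n)\neq0$ is coprime to $N$ and is not a square. Then $a(f,D)\neq0$ for infinitely many odd squarefree integers $D$.
\end{theorem}

The idea is as follows. Modulo $2$, the series $f$ agrees with the cusp form $g=f\vartheta$, whose $n$-th coefficient is the first coefficient of $T(n)g$. If $n$ is not a square, then $T(n)$ is a linear combination of non-empty products $T(p_1)\cdots T(p_s)$, in which primes may be repeated. But modulo $2$ there are only finitely many different operators $T(p)$. So, apart from finitely many exceptional primes, which a short lemma lets us avoid, the $p_i$ can be exchanged for large distinct primes. This produces squarefree indices. The hypothesis on squares, which is needed to exclude unary theta series, costs nothing in the application: an odd number of the form $4mn-r^2$ is congruent to $3$ modulo $4$.

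\begin{remark}
Multiplying by a theta function to reach integral weight modulo $2$ is a device of Serre \cite[(4.13)]{serre}. The closest precursor of Theorem~\ref{key} is the Fundamental Lemma of Ono and Skinner \cite{onoskinner}. They combine Serre's device with Galois representations and the Chebotarev theorem to exchange the prime factors of a given squarefree index whose coefficient has minimal $2$-adic valuation. Here the problem is to find a squarefree index in the first place, and the exchange is made by the pigeonhole principle. The lemma that avoids the exceptional primes (Lemma~\ref{avoid}) is a version of the mod $\ell$ Atkin--Lehner theorem of Ono and Ramsey \cite[Thm.~1.1]{onoramsey}; we prove it directly from Sturm's bound.
\end{remark}

\section{Siegel cusp forms of degree 2}

This section deduces Theorem~\ref{main} from Theorem~\ref{key}. Like B\"ocherer and Das \cite{bd}, we look for a suitable theta component of a Fourier--Jacobi coefficient. Like Narahara \cite{narahara}, we do not require the index to be prime or squarefree.

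\subsection{Notations}
Put $e(x)=e^{2\pi ix}$ and $q^x=e(x\tau)$, with $\tau$ in the upper half-plane. For $\gamma=\mat abcd\in\SL_2(\Z)$ write $(g|_k\gamma)(\tau)=(c\tau+d)^{-k}g(\gamma\tau)$.

Let $F\in S_k(\Sp_4(\Z))$. We use two immediate consequences of its transformation law (see \cite[\S6]{ez}). The first is
\begin{equation}\label{inv}
a(F,{}^t\!ASA)=a(F,S)\qquad\text{for }A\in\SL_2(\Z).
\end{equation}
The second is that each Fourier--Jacobi coefficient
$$
\phi_m(\tau,z)=\sum_{4mn>r^2}a(F,[n,r,m])\,e(n\tau+rz)
$$
satisfies
\begin{equation}\label{jacobi}
\phi_m\Big(\gamma\tau,\frac z{c\tau+d}\Big)=(c\tau+d)^k\,e\Big(\frac{mcz^2}{c\tau+d}\Big)\phi_m(\tau,z)\qquad\text{for }\gamma\in\SL_2(\Z).
\end{equation}

\subsection{Theta components}
Fix $m\ge1$. Taking $A=\mat1011$ in \eqref{inv} shows that $a(F,[n,r,m])$ depends only on $D=4mn-r^2$ and on $\mu=r\bmod 2m$. Call it $c_\mu(D)$, and set $c_\mu(D)=0$ if $D\not\equiv-\mu^2\pmod{4m}$. For $\mu\in\Z/2m\Z$ define
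$$
h_\mu=\sum_{D>0}c_\mu(D)q^{D/4m},\qquad
\theta_\mu=\sum_{r\equiv\mu\ (2m)}q^{r^2/4m},\qquad
g_\mu=h_\mu\theta_0 .
$$
All that we need to know about these functions comes from evaluating $\phi_m$ at torsion points, as in \cite[Thm.~1.3]{ez}.

\begin{lemma}\label{theta}
Let $\mu\in\Z/2m\Z$ and $\gamma=\mat abcd\in\SL_2(\Z)$.
\begin{enumerate}
\item[(a)] The function $g_\mu|_k\gamma$ vanishes at $i\infty$.
\item[(b)] If $b\equiv c\equiv0\pmod{4m}$, then $g_\mu|_k\gamma=g_{a\mu}$.
\item[(c)] If $h_\mu=0$, then $h_{\mu+m}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s,t\in\Z$ put
$$
P_{s,t}(\tau)=e(sz/2)\,\phi_m(\tau,z),\qquad\text{where } z=\frac{s\tau+t}{2m}.
$$
Let $(s',t')=(s,t)\gamma$ and $z'=(s'\tau+t')/2m$. Then
$$
\frac{s\,\gamma\tau+t}{2m}=\frac{z'}{c\tau+d}\qquad\text{and}\qquad s+2mcz'=s'(c\tau+d),
$$
so \eqref{jacobi} gives
\begin{equation}\label{perm}
P_{s,t}|_k\gamma=P_{(s,t)\gamma}.
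\end{equation}
Inserting the Fourier series of $\phi_m$ and using $4mn+2rs+s^2=D+(r+s)^2$, we get
\begin{equation}\label{expand}
P_{s,t}=\sum_{\nu\bmod 2m}e\Big(\frac{(2\nu+s)t}{4m}\Big)h_\nu\,\theta_{\nu+s}.
\end{equation}
Thus $P_{s,t}$ vanishes at $i\infty$ and depends only on $(s,t)$ modulo $4m$, and
\begin{equation}\label{invert}
g_\mu=\frac1{4m}\sum_{t\bmod 4m}e\Big(\frac{-\mu t}{4m}\Big)P_{-\mu,t}.
\end{equation}
Part (a) follows from \eqref{perm} and \eqref{invert}. In part (b) we have $P_{-\mu,t}|_k\gamma=P_{-a\mu,dt}$, and it suffices to replace $t$ by $at$ in the sum.

For (c), take $\gamma=\mat10m1$, so that $(s,t)\gamma=(s+mt,t)$. The last three formulas give
$$
g_\mu|_k\gamma=\sum_{\nu\bmod 2m}\frac{h_\nu}{4m}\sum_{t\bmod 4m}e\Big(\frac{(\nu-\mu)t}{2m}\Big)\,i^{t^2}\theta_{\nu-\mu+mt}.
$$
Since $i^{t^2}\theta_{\nu-\mu+mt}$ has period $2$ in $t$, only $\nu=\mu$ and $\nu=\mu+m$ contribute, and
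$$
g_\mu|_k\gamma=\tfrac12(h_\mu-ih_{\mu+m})(\theta_0+i\theta_m).
$$
If $h_\mu=0$, the left side is zero. The factor $\theta_0+i\theta_m$ has constant term $1$, so $h_{\mu+m}=0$.
\end{proof}

\begin{proposition}\label{unit}
If $F\neq0$, then $m$ can be chosen so that $h_\mu\neq0$ for some $\mu$ coprime to $2m$.
\end{proposition}

\begin{proof}
By Zagier's result, of which Remark~\ref{zagierproof} contains a proof, there is a primitive $S$ with $a(F,S)\neq0$. Put $D=4\det(S)$. For each prime $p\mid D$, the form ${}^tvSv$ is non-zero modulo $p$ at one of the vectors $(1,0)$, $(0,1)$, $(1,1)$. The Chinese remainder theorem therefore gives $v\in\Z^2$ with ${}^tvSv$ coprime to $D$. After dividing $v$ by the gcd of its entries, we may take it as the second column of $A$ in \eqref{inv}. So we can assume that $S=[n,r,m]$ with $\gcd(m,D)=1$.

Now $\gcd(r,m)=1$ and $h_r\neq0$. If $r$ is odd, take $\mu=r$. If $r$ is even, then $m$ is odd, and $\mu=r+m$ works by Lemma~\ref{theta}(c).
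\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Choose $m$ as in Proposition~\ref{unit}. By orthogonality of characters, there is a Dirichlet character $\chi$ modulo $2m$ for which
$$
f(\tau)=\sum_{\mu\in(\Z/2m\Z)^\times}\chi(\mu)h_\mu(4m\tau)
$$
is non-zero. If $a(f,D)\neq0$, then $D=4mn-r^2$ for some $n,r$ with $\gcd(r,2m)=1$ and $a(F,[n,r,m])\neq0$. In particular, $D$ is coprime to $2m$, and it is not a square because $D\equiv3\pmod4$.

Put
$$
\vartheta(\tau)=\theta_0(4m\tau)=1+2\sum_{j\ge1}q^{4m^2j^2}.
$$
Then $(f\vartheta)(\tau)=G(4m\tau)$, where $G=\sum_\mu\chi(\mu)g_\mu$. By Lemma~\ref{theta}(a) and (b), $G$ is a cusp form satisfying $G|_k\gamma=\chi(d)G$ whenever $b\equiv c\equiv0\pmod{4m}$. Hence $f\vartheta\in S_k(16m^2,\chi)$. Theorem~\ref{key} now gives infinitely many odd squarefree $D$ with $a(f,D)\neq0$. We have just seen that each of them equals $4\det(S)$ for some $S$ with $a(F,S)\neq0$. \qed

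\section{Elliptic cusp forms modulo a prime}

It remains to prove Theorem~\ref{key}.

\subsection{Notations and preliminaries}
Fix a prime $\ell$ and a maximal ideal $\lambda$ above $\ell$ in the ring of all algebraic integers. (Only $\ell=2$ is needed for Theorem~\ref{key}.) Call a power series $g$ \emph{integral} if its coefficients lie in the ring of integers of some number field. In that case $\bar g$ denotes its reduction modulo $\lambda$. If $\bar g\neq0$, then $\ord\bar g$ is the least $n$ with $a(\bar g,n)\neq0$. Let $\OO$ be the ring of integers of the field generated by the values of $\chi$.

We use three standard facts.
\begin{enumerate}
\item[(I)] \emph{Integral basis} \cite[\S12.3]{diamondim}. The space $S_k(N,\chi)$ has a basis contained in $\OO[[q]]$.

\item[(II)] \emph{Sturm's bound} \cite[Thm.~1]{sturm}. If $g\in S_k(N,\chi)$ is integral and $\bar g\neq0$, then
$$\ord\bar g\le \frac k{12}\,[\SL_2(\Z):\Gamma_1(N)].$$

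\item[(III)] \emph{Hecke relations} \cite[\S\S5.2--5.3]{ds}. The operators $T(n)$ on $S_k(N,\chi)$ commute and satisfy $a(T(n)g,1)=a(g,n)$. One has $T(nn')=T(n)T(n')$ for coprime $n,n'$. For primes $p\nmid N$ and $j\ge1$,
\begin{align}
a(T(p)g,n)&=a(g,pn)+\chi(p)p^{k-1}a(g,n/p),\label{action}\\
T(p^{j+1})&=T(p)T(p^j)-\chi(p)p^{k-1}T(p^{j-1}),\label{recursion}
\end{align}
where $a(g,n/p)=0$ if $p\nmid n$.
\end{enumerate}

\subsection{Two lemmas}
The first lemma is the usual passage from complex to integral coefficients.

\begin{lemma}\label{descent}
Let $\vartheta\in1+q\Z[[q]]$ and let $f\in\vartheta^{-1}S_k(N,\chi)$ be non-zero. Then there is an $f_0\in\vartheta^{-1}S_k(N,\chi)$ with coefficients in $\OO$ such that $\bar f_0\neq0$, and such that $a(f_0,n)=0$ whenever $a(f,n)=0$.
\end{lemma}

\begin{proof}
By (I), the space $\vartheta^{-1}S_k(N,\chi)$ has a basis in $\OO[[q]]$. In this basis, the vanishing conditions on $f_0$ are homogeneous linear equations with coefficients in $\OO$. They have a non-zero solution over $\C$, hence also one over $\OO$, which gives a series $f_1\in\OO[[q]]$. Let $I$ be the ideal generated by the coefficients of $f_1$. As $I^{-1}I=\OO$, some $x\in I^{-1}$ has $xI\not\subset\lambda$. Take $f_0=xf_1$.
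\end{proof}

\begin{lemma}\label{avoid}
Let $g\in S_k(N,\chi)$ be integral with $\bar g\neq0$, and let $E$ be a finite set of primes not dividing $N\ell$. Then $a(\bar g,n)\neq0$ for some $n$ with no prime factor in $E$.
\end{lemma}

\begin{proof}
For $p\in E$, formula \eqref{action} shows that
$$
\sum_{p\nmid n}a(g,n)q^n=g(\tau)-(T(p)g)(p\tau)+\chi(p)p^{k-1}g(p^2\tau)
$$
lies in $S_k(Np^2,\chi)$. We can therefore remove the primes of $E$ one at a time, and it is enough to treat $E=\{p\}$.

Suppose that the claim fails, so that $\bar g=u(q^p)$ for a non-zero power series $u$ without constant term. Replacing $g$ by a power, we may assume that $\chi=1$. We will construct forms that violate Sturm's bound.

For an integral form $G\in S_w(N,1)$ of any weight $w$, put
$$
G_j(\tau)=G\Big(\frac{\tau+j}p\Big)\quad(0\le j<p),\qquad G_p(\tau)=p^wG(p\tau).
$$
These are the translates of $G$ by the $p+1$ cosets of $\Gamma_0(N)$ that define $T(p)$. Each $\gamma\in\Gamma_0(N)$ permutes these cosets, so $G_j|_w\gamma=G_{\sigma(j)}$ for a permutation $\sigma$ that does not depend on $G$ or $w$. Define $g_0,\dots,g_p$ from $g$ in the same way. Then the symmetric expression
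$$
G^*=\sum_{i=0}^pG_i\prod_{j\neq i}(g_i-g_j)
$$
is an integral element of $S_{w+pk}(N,1)$.

Reduce this expression modulo $\lambda$, working with power series in $q^{1/p}$. Our assumption on $\bar g$ gives
$$
\bar g_0=\dots=\bar g_{p-1}=u(q),\qquad \bar g_p=p^ku(q^{p^2}).
$$
Every term with $i<p$ thus has a zero factor, and
$$
\overline{G^*}=p^w\,\bar G(q^p)\,\big(p^ku(q^{p^2})-u(q)\big)^p .
$$
Here $p^w$ is non-zero because $p\neq\ell$, and the last factor is non-zero because $u(q^{p^2})$ has larger order than $u(q)$. So if $\bar G\neq0$, then $\overline{G^*}\neq0$ and $\ord\overline{G^*}\ge p\ord\bar G$.

Start from $G=g$ and apply the operation $G\mapsto G^*$ a total of $t$ times. The result is an integral form of level $N$ and weight $k(1+tp)$ whose reduction is non-zero and has order at least $p^t$. For large $t$ this contradicts (II).
\end{proof}

\begin{remark}\label{zagierproof}
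Zagier's result follows from these lemmas by the Taylor expansion method of \cite{zagier, yamana}. Choose $m$ with $\phi_m\neq0$, and let $\xi(\tau)z^\nu$ be the first non-zero term of the Taylor series of $\phi_m$ in $z$. By \eqref{jacobi}, $\xi$ is a cusp form of level one and weight $k+\nu$, with
$$
a(\xi,n)=\frac{(2\pi i)^\nu}{\nu!}\sum_r r^\nu a(F,[n,r,m]).
$$
Apply Lemmas~\ref{descent} and~\ref{avoid} with $\vartheta=1$, with $\ell\nmid m$, and with $E$ the set of primes dividing $m$. They give an $n$ coprime to $m$ with $a(\xi,n)\neq0$. Hence $a(F,[n,r,m])\neq0$ for some $r$, and this matrix is primitive.
\end{remark}

\subsection{Proof of Theorem~\ref{key}}
Take $\ell=2$. By Lemma~\ref{descent} we may assume that $f\in\OO[[q]]$ and $\bar f\neq0$. Put $g=f\vartheta\in S_k(N,\chi)$. Since $\vartheta\equiv1\pmod2$, we have $\bar g=\bar f$.

Let $V$ be the set of reductions of elements of $S_k(N,\chi)\cap\OO[[q]]$. Their coefficients lie in a fixed finite field, so $V$ is finite by (II). By \eqref{action}, each $T(p)$ with $p\nmid N$ induces a map $V\to V$. Call two primes not dividing $N$ \emph{equivalent} if they induce the same map. There are finitely many equivalence classes, so the union $E$ of the finite classes is a finite set. Its members are odd because $N$ is even.

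By Lemma~\ref{avoid}, there is an $n$ with no prime factor in $E$ such that $a(\bar f,n)=a(\bar g,n)\neq0$. By hypothesis, $n$ is coprime to $N$ and some prime divides $n$ to an odd power. By \eqref{recursion}, $T(p^j)$ is a polynomial in $T(p)$ over $\OO$, without constant term when $j$ is odd. Hence $T(n)$ is an $\OO$-linear combination of products $T(p_1)\cdots T(p_s)$, where $s\ge1$ and the $p_i$ are prime factors of $n$, not necessarily distinct. Since $a(T(n)\bar g,1)=a(\bar g,n)\neq0$, one of these products satisfies
\begin{equation}\label{product}
a\big(T(p_1)\cdots T(p_s)\bar g,\,1\big)\neq0 .
\end{equation}

Each $p_i$ lies in an infinite class. So we can choose distinct primes $p_1',\dots,p_s'$, as large as we please, with $p_i'$ equivalent to $p_i$. Their product $D$ is odd and squarefree, and
$$
a(\bar f,D)=a(\bar g,D)=a\big(T(p_1')\cdots T(p_s')\bar g,\,1\big)\neq0
$$
by \eqref{product}. Thus $a(f,D)\neq0$. Since $s\ge1$, the integer $D$ can be made arbitrarily large. This proves Theorem~\ref{key}, and with it Theorem~\ref{main}. \qed

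\begin{remark}
If one does allow Galois representations, the same argument shows that $D$ can be taken prime in both theorems. Let $\mathbb T$ be the $\OO$-algebra generated by the operators $T(p)$, $p\nmid N$, on $S_k(N,\chi)$. It is reduced and finite over $\Z$. By \cite[Thms.~4.1 and~6.1]{deligneserre} there is a continuous representation $\rho$ of $\mathrm{Gal}(\overline\Q/\Q)$ in $\GL_2(\mathbb T\otimes\Q_2)$ that is unramified at each $p\nmid N$, with Frobenius trace $T(p)$ and determinant $\chi(p)p^{k-1}$. By the Chebotarev theorem, $\Tr\rho$ takes values in $\mathbb T\otimes\Z_2$ and $\det\rho$ in $\OO\otimes\Z_2$, and each $\Tr\rho(x)$ acts on $V$ as $T(p)$ for a set of primes $p$ of positive density. The identity
$$
\Tr\rho(x)\Tr\rho(y)=\Tr\rho(xy)+\det\rho(y)\Tr\rho(xy^{-1})
$$
turns the product in \eqref{product} into a linear combination of single traces. Hence $a(\bar f,p)\neq0$ for a set of primes of positive density. The study of coefficients at primes through such trace identities follows Bella\"iche \cite{bellaiche}. For prime discriminants in odd degree, see \cite[Thm.~5.1]{bd} and \cite{narahara}.
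\end{remark}

\end{document}
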